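# Spherical orbits of charged particles around a Kerr–Newman(–de Sitter) black hole

Claude

*Autonomous unpublished manuscript*

## Abstract

An orbit around a rotating black hole is called spherical if its Boyer–Lindquist radius stays constant. Teo determined the parameter space of these orbits for time-like geodesics of the Kerr black hole. We solve the same problem for a particle of arbitrary electric charge outside any non-extremal Kerr–Newman black hole with cosmological constant $\Lambda\ge0$. We prove that every latitude and every non-zero tangential velocity, measured in Carter's frame, select exactly one radius at which the orbit is spherical. The stable orbits are then classified. In particular, vortical spherical orbits, which include the off-equatorial circular orbits, are never stable. For $\Lambda=0$ we also find the sharp charge threshold for stable, bound and vortical orbits, and show that the energy is always positive.

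## 1. Introduction

Carter showed that the motion of a charged particle around a Kerr–Newman black hole is separable, with or without a cosmological constant [1]. The simplest non-equatorial solutions are the orbits of constant radius. The stable ones generalise circular orbits, while the unstable ones separate plunging from non-plunging motion.

These spherical orbits were introduced by Wilkins [2] for the Kerr black hole, and carried over to the Kerr–Newman black hole by Johnston and Ruffini [3]. Teo [4] treated the Kerr case in full. He wrote the energy and angular momentum as a two-branched function of the radius and Carter's constant $Q$, and found the allowed ranges of both. He showed that $Q\ge0$, and located the marginally stable, marginally bound and polar orbits.

Neutral particles around a charged black hole have since been studied in [5, 6]. For charged particles, Hackmann and Xu [7] classified the types of radial and polar motion, and Cebeci, Özdemir and Şentorun [8] solved the radial conditions for a spherical orbit in closed form; see also [9, 10]. Kovář, Stuchlík and Karas [11] searched numerically for stable off-equatorial circular orbits outside the horizon and found none. For $\Lambda>0$, equatorial circular geodesics were analysed in [12], and examples of spherical geodesics appear in [13].

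A solution of the radial conditions is an orbit only if it is also compatible with the polar equation. To our knowledge, the resulting parameter space has not been determined for general charge and $\Lambda$. We determine it by labelling an orbit with its local velocity. For light rays, the direction in Carter's frame was used in this way in [14, 15], and the topology of the set of trapped photons was found in [16–18]. Our construction extends that idea to massive charged particles.

Let $M$ and $e$ be the mass and charge of the black hole, let $q$ be the particle's charge per unit mass, and put $\kappa=qe$. We prove the following for every non-extremal rotating black hole with $\Lambda\ge0$ and every real $\kappa$.

1. Each latitude and each tangential velocity of speed $0<\beta<1$ give a spherical orbit at exactly one radius. The same holds for $\beta=0$, except when $\Lambda=0$ and $\kappa\le M$, where there is no such radius.
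2. Every vortical spherical orbit, meaning a non-equatorial one with $Q\le0$, is unstable. For $\Lambda=0$, such orbits exist if and only if $\kappa>M$.
3. For $\Lambda=0$ the energy is positive. If $\kappa\ge M$, all spherical orbits are unstable and unbound. If $\kappa<M$, each direction of motion at the equator has exactly one marginally stable and one marginally bound orbit.
4. For $\Lambda>0$, the directions that admit stable orbits are those within a critical angle of the prograde direction, which may mean all directions or none. In each such direction the stable radii fill a single interval.

Sec. 2 sets out the equations of motion and some inequalities. The parameter space is found in Sec. 3, and its stable, bound and prograde parts in Sec. 4. In Sec. 5 we integrate the motion for $\Lambda=0$ and prove that the nodes advance when $\kappa\le M$. Sec. 6 gives explicit orbits around an extremal black hole. Two longer estimates are placed in the appendices.

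## 2. Equations of motion

The line element is $ds^2=-(\omega^0)^2+(\omega^1)^2+(\omega^2)^2+(\omega^3)^2$, where Carter's frame is

$$
\begin{aligned}
\omega^0&=\sqrt{\frac{\Delta}{\Sigma}}\;\frac{dt-a\sin^2\theta\,d\phi}{\Xi}, &
\omega^1&=\sqrt{\frac{\Sigma}{\Delta}}\,dr,\\
\omega^3&=\sqrt{\frac{\Delta_\theta}{\Sigma}}\,\sin\theta\;\frac{(r^2+a^2)\,d\phi-a\,dt}{\Xi},\qquad &
\omega^2&=\sqrt{\frac{\Sigma}{\Delta_\theta}}\,d\theta .
\end{aligned}\tag{2.1}
$$

With $\lambda=\Lambda/3\ge0$, $u=\cos\theta$ and $w=a^2u^2$, the metric functions are

$$
\Delta=(r^2+a^2)(1-\lambda r^2)-2Mr+e^2,\quad \Sigma=r^2+w,\quad \Delta_\theta=1+\lambda w,\quad \Xi=1+\lambda a^2. \tag{2.2}
$$

The electromagnetic potential is $-er\,\omega^0/\sqrt{\Delta\Sigma}$.

We take $a>0$. Except in Sec. 6, the black hole is non-extremal: $\Delta$ has simple zeros $0<r_-<r_+$ and, if $\Lambda>0$, a third simple zero $r_c>r_+$. For $\Lambda=0$ we set $r_c=\infty$. Only the region $r_+<r<r_c$ is considered.

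Let $\pi_\nu$ be the canonical momentum of a particle of unit mass. The constants of motion are $E=-\Xi\pi_t$, $\Phi=\Xi\pi_\phi$, and the separation constant $K$, which satisfies $K\ge w$ along the orbit. We write

$$
k=\sqrt K,\qquad X=\Phi-aE,\qquad Q=K-X^2 .
$$

In terms of the Mino parameter $\sigma$, defined by $d\tau=\Sigma\,d\sigma$ [19], the equations of motion are [1]

$$
\begin{aligned}
(dr/d\sigma)^2&=R(r)\equiv P^2-W^2,\\
a^2(du/d\sigma)^2&=(K-w)U-(aX+Ew)^2,\\
\Xi^{-1}\,d\phi/d\sigma&=\frac{aP}{\Delta}+\frac{X+aEu^2}{\Delta_\theta(1-u^2)},\\
\Xi^{-1}\,dt/d\sigma&=\frac{(r^2+a^2)P}{\Delta}+\frac{a(X+aEu^2)}{\Delta_\theta},
\end{aligned}\tag{2.3}
$$

where

$$
P=Er^2-\kappa r-aX,\quad W=AB,\quad A=\sqrt\Delta,\quad B=\sqrt{r^2+K},\quad U=(a^2-w)(1+\lambda w). \tag{2.4}
$$

Future-directed motion has $P>0$. A prime on $P$, $R$ or $W$ denotes an $r$-derivative with the constants of motion held fixed.

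### 2.1 Equation for $r$

Put $m=(r_++r_-)/2$, $d=(r_+-r_-)/2$ and $h=1-\lambda a^2$. Since $\Delta$ has no cubic term,

$$
A=gA_0,\qquad A_0^2=(r-m)^2-d^2,\qquad g^2=g_0^2-\lambda r(r+2m) \tag{2.5}
$$

for a constant $g_0>0$. Comparing coefficients gives

$$
h=g_0^2+\lambda(3m^2+d^2),\qquad a^2+e^2=g_0^2(m^2-d^2). \tag{2.6}
$$

Hence $g\le g_0\le\sqrt h\le1$ and $a\le g_0m<r$. For $\Lambda=0$ we have $g=1$ and $m=M$.

Define

$$
\mu=1-\frac{A_0}{r}\in\Big(\frac mr,\,1\Big),\qquad j=-rg'=\frac{\lambda r(r+m)}{g}\ge0 .
$$

We have $A_0'>1$, $A_0''<0$ and $-r^2g''=(\lambda r^2+j^2)/g$. Also $\lambda r^2/g=j/(1+m/r)\ge(1-\mu)j$. Therefore

$$
\begin{gathered}
A=gr(1-\mu),\qquad A'=gA_0'-(1-\mu)j,\\
-rA''>2jA_0'+(1-\mu)^2j+(1-\mu)j^2/g .
\end{gathered}\tag{2.7}
$$

These give $A'-rA''>g+(1+\mu)j$ and $3(A'-A/r)-rA''>3g\mu+(\mu+\mu^2)j$, so that

$$
A''<0,\qquad rA''<A',\qquad r^2A''<3(rA'-A). \tag{2.8}
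$$

When $\Lambda=0$ we have in addition

$$
A<r-M,\qquad rA'-A>M,\qquad \lim_{r\to\infty}(rA'-A)=M. \tag{2.9}
$$

Next let $W_0=A_0B$. Leibniz's rule gives

$$
W_0'''=\frac{3}{W_0}\Big[(r-m)K+r(mr-m^2+d^2)\Big]\Big(\frac{d^2}{A_0^4}+\frac{K}{B^4}\Big)>0 . \tag{2.10}
$$

At infinity $W_0$ has the convergent expansion $r^2-mr+\text{const}+O(1/r)$. Thus $W_0''$ increases to $2$, and $W_0'-2r$ decreases to $-m$. Since $W=gW_0$ with $g',g''\le0$, we obtain

$$
W_0'>2r-m,\qquad W''<2g. \tag{2.11}
$$

### 2.2 Equation for $u$

At $u=0$ the polar equation reads $(du/d\sigma)^2=Q$. We call an orbit *vortical* if $Q\le0$ and it does not lie in the equatorial plane. Such an orbit never meets that plane.

Circular orbits at a fixed latitude $0<w_0<a^2$ are vortical. Indeed, for these the right-hand side of the polar equation is $(w-w_0)^2$ times a linear function of $w$ with slope $\lambda$. This linear function is non-positive at $w=a^2$, and hence at $w=0$.

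Take a point with $w>0$ on a vortical orbit. Since $U\le a^2-hw$, the inequality of arithmetic and geometric means gives

$$
|aX+Ew|\le\sqrt{(K-w)U}\le\frac a{2k}(K-w)+\frac k{2a}(a^2-hw)=ak-\frac w2\Big(\frac ak+\frac{hk}a\Big).
$$

But $Q\le0$ means $|X|\ge k$. Every vortical orbit therefore satisfies

$$
EX<0,\qquad 2|E|\ge\frac ak+\frac{hk}{a}\ge2\sqrt h. \tag{2.12}
$$

## 3. Conditions for spherical orbits

Since $d^2r/d\sigma^2=R'/2$, the radius stays constant exactly when $R=R'=0$. As $P>0$, this means $P=W$ and $P'=W'$, or

$$
E=\frac{\kappa+W'}{2r},\qquad aX=Er^2-\kappa r-W. \tag{3.1}
$$

For $\Lambda=0$ this is the solution found in [8]. It remains to decide which of these solutions allow real polar motion. We do so by starting from a physical four-velocity, so that the polar equation holds automatically.

### 3.1 The condition in Carter's frame

At latitude $\theta$, a particle with no radial velocity has the velocity one-form

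$$
\gamma\,(-\omega^0+\beta\sin\alpha\;\omega^2+\beta\cos\alpha\;\omega^3),\qquad \gamma=(1-\beta^2)^{-1/2}.
$$

Here $\beta$ is its speed, and $\alpha$ is its direction measured from the east. Its separation constant is $K=w+\Sigma\gamma^2\beta^2$. Reading off $E$ and $\Phi$ from (2.1) and the potential, and writing $b=\sqrt U\cos\alpha$, we find

$$
B=\gamma\sqrt\Sigma,\qquad \Sigma E=\kappa r+B(A+\beta b),\qquad aX+Ew=\beta bB. \tag{3.2}
$$

These relations imply $P=W$. Using $W'=A'B+rA/B$, they also give $\Sigma(P'-W')=rBF$, where

$$
\begin{gathered}
F=H+\frac{\kappa f}{\gamma},\qquad H=(1+\beta^2)A+2\beta b-(1+z)rA',\\
z=\frac w{r^2}\in[0,1),\qquad f=\frac{1-z}{\sqrt{1+z}} .
\end{gathered}\tag{3.3}
$$

The orbit is thus spherical if and only if $F=0$.

### 3.2 Existence and uniqueness of the radius

Fix $\theta$, $\beta$ and $\alpha$, and regard $F$, $H$ and $f$ as functions of $r$. Then

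$$
\frac{rf'}f=\psi\equiv\frac{z(3+z)}{1-z^2}.
$$

At a zero of $F$ the charge can be eliminated, leaving $rF'=rH'-\psi H$. We prove in Appendix A that

$$
rH'>\psi H\qquad\text{for all } r_+<r<r_c,\quad 0\le\beta\le1 . \tag{3.4}
$$

So $F'>0$ at every zero of $F$, whatever the value of $\kappa$. It follows that $F$ has at most one zero.

As $r\to r_+$, we have $A'\to+\infty$ and $F\to-\infty$. At the other end there are three cases:

(i) $\Lambda>0$. Here $A'\to-\infty$ as $r\to r_c$, so $F\to+\infty$ and a zero exists.

(ii) $\Lambda=0$, $\beta>0$. Here $F\sim\beta^2r$ at infinity, and a zero exists.

(iii) $\Lambda=0$, $\beta=0$. Here $F=\kappa f-(rA'-A)-zrA'\to\kappa-M$, so a zero exists if $\kappa>M$. If $\kappa\le M$, then $F<0$ everywhere by (2.9).

By the implicit function theorem, the radius depends smoothly on $w$, $\beta^2$ and $\beta b$. These are smooth functions of position and velocity on the sphere, including at the poles. The radius also extends continuously to $\beta=1$, where $\kappa$ drops out and the spherical photon orbits are recovered.

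At the equator, $F=0$ becomes

$$
\boxed{\;rA'-(1+\beta^2)A=\kappa\sqrt{1-\beta^2}+2a\beta\cos\alpha\;} \tag{3.5}
$$

and the constants of the orbit are

$$
E=\frac{\kappa+\gamma(A+a\beta\cos\alpha)}{r},\qquad \Phi=aE+r\gamma\beta\cos\alpha,\qquad Q=(r\gamma\beta\sin\alpha)^2. \tag{3.6}
$$

Conversely, every solution of (3.1) with $Q\ge0$ has this form, with $\beta=k/B$ and $X=k\cos\alpha$.

### 3.3 Signs of $E$ and $Q$

Eliminating $\kappa$ from (3.1) gives $aX=rW'-W-Er^2$. At any point of a spherical orbit, therefore,

$$
(r^2-w)E=B(rA'-A)+\frac{r^2A}{B}-(aX+Ew). \tag{3.7}
$$

For the rest of this subsection let $\Lambda=0$. Then $|aX+Ew|\le aB\le MB$ by (3.2). With (2.9), this shows that

$$
E>A/B>0\qquad\text{for every }\kappa. \tag{3.8}
$$

Suppose that $\kappa\le M$ and that a spherical orbit is vortical. Put $n=k/a$. By (2.12) and (3.8), $X\le-k$ and $2E\ge n+1/n$. Hence

$$
P\ge\tfrac12(n+1/n)\,r^2-Mr+a^2n .
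$$

If $n\le2$, then

$$
W\le A\Big(r+\frac{a^2n^2}{2r}\Big)<r(r-M)+a^2n\le P.
$$

If $n\ge2$, then $n(Mr-e^2/2)\ge2Mr-e^2>Mr$, and so

$$
W\le\tfrac12\big(n\Delta+B^2/n\big)=\tfrac12(n+1/n)\,r^2+a^2n-n\big(Mr-\tfrac12e^2\big)<P.
$$

Both contradict $P=W$. There are thus no vortical spherical orbits when $\kappa\le M$.

On the other hand, (2.11) and (3.1) give $2rE>2r+\kappa-M$, so that

$$
E>1\qquad\text{if }\kappa\ge M. \tag{3.9}
$$

For $\kappa>M$, Sec. 3.2 provides a particle at rest on the axis. It has $K=a^2$ and $X=-aE$, so $Q=a^2(1-E^2)<0$. By continuity, all spherical orbits launched slowly enough and close enough to the axis are vortical.

### 3.4 Summary of parameter ranges

The spherical orbits are labelled by a point of the sphere and a tangential velocity, with the speeds listed in Table 1. Each label gives exactly one radius.

In phase space, their initial data thus form a smooth manifold diffeomorphic to the open unit disc bundle of $S^2$. The zero section is removed exactly when $\Lambda=0$ and $\kappa\le M$.

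The parameter sets $(r,E,\Phi,Q)$ with $Q\ge0$ correspond one-to-one, through (3.5) and (3.6), to the points of the half-disc with polar coordinates $\beta$ and $\alpha\in[0,\pi]$. For the Kerr black hole, this half-disc covers both branches and all radial ranges of [4].

| Case | Speeds | Latitudes and directions | Remarks |
|---|---|---|---|
| $\Lambda=0$, $\kappa\le M$ | $0<\beta<1$ | all | no vortical orbits |
| $\Lambda=0$, $\kappa>M$ | $0\le\beta<1$ | all | vortical orbits exist |
| $\Lambda>0$, any $\kappa$ | $0\le\beta<1$ | all | – |

*Table 1: Parameter ranges of the spherical orbits.*

## 4. Properties of the spherical orbits

In Secs. 4.1 and 4.2, $\beta=k/B$ and $\gamma=B/r$ denote the equatorial values. A *ray* is the family of orbits with fixed $\alpha$ and $0<\beta<1$.

### 4.1 Stability

As in [4], an orbit is stable if $R''<0$, marginally stable if $R''=0$, and unstable if $R''>0$. By (3.1),

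$$
R''=2W(2E-W'')=\frac{2W}{r}(\kappa-T),\qquad T(r,k)\equiv rW''-W'. \tag{4.1}
$$

Stability therefore means $T>\kappa$. Explicitly,

$$
T=\gamma(r^2A''-rA')+\frac{2rA'}{\gamma}-\frac{A}{\gamma^3}
=\gamma\Big[r^2A''+(1-2\beta^2)(rA'-A)-\beta^4A\Big]. \tag{4.2}
$$

Appendix B shows that **every vortical spherical orbit is unstable**. By Sec. 2.2, this proves the absence of stable off-equatorial circular orbits found numerically in [11], and extends it to $\Lambda>0$. We may now restrict attention to $Q\ge0$.

We need two facts. First, $T$ is strictly decreasing in $k$. With $\xi=\gamma^{-2}$, we have at fixed $r$

$$
\partial T/\partial\gamma=r^2A''-rA'-2rA'\xi+3A\xi^2 .
$$

This is convex in $\xi$, and negative at $\xi=0$ and $\xi=1$ by (2.8). It also follows from (4.2) that $T\to-\infty$ as $k\to\infty$ at fixed $r$, as $\beta\to1$ along a ray, and as $r$ approaches a horizon at fixed $k$.

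Second, use (3.1) to define $c(r,k)=X/k$ for all $r_+<r<r_c$ and $k>0$. The rays are the level sets $c=\cos\alpha$. From $2aX=rW'-2W-\kappa r$ we get $2a\beta c=rA'-(1+\beta^2)A-\kappa/\gamma$. Since $\beta$ is unchanged when $r$ and $k$ are rescaled together,

$$
2ak\,\partial_rc=T-\kappa,\qquad 2a\beta\,(r\partial_r+k\partial_k)c=r(rA''-\beta^2A')<0. \tag{4.3}
$$

The sign follows from (2.8), because $rA''-\beta^2A'$ is a convex combination of $rA''$ and $rA''-A'$.

On the set $T=\kappa$ we thus have $\partial_rc=0$ and $\partial_kc<0$. So $c$ decreases strictly with $k$ along any arc $r=r(k)$ of this set. In the stable region, (4.3) gives $0<dk/dr<k/r$ along a ray, so the radius there is a strictly decreasing function of $\beta$.

**(i) $\Lambda=0$.** By (2.10), $\partial_rT=rW'''>0$, and $T$ increases from $-\infty$ to $M$. If $\kappa\ge M$, every orbit is unstable.

If $\kappa<M$, the set $T=\kappa$ is a single arc $r=r_{\rm in}(k)$, which each ray meets at most once. Let $\beta\to0$ along a ray. At each fixed radius $F$ eventually becomes negative, so $r\to\infty$. Then (3.5) gives $\beta^2A\to M-\kappa$, and (4.2) gives $T\to M$. The ray is therefore stable at its slow end and unstable at its fast end. Hence it has exactly one marginally stable speed $\beta_{\rm ms}(\alpha)$, and is stable precisely for $\beta<\beta_{\rm ms}$.

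**(ii) $\Lambda>0$.** We first show that $T$ has only one critical point in $r$. Suppose $W'''(r_0)=0$, and let $W_2$ be the quadratic Taylor polynomial of $W$ at $r_0$. The polynomial $W^2-W_2^2$ has leading term $-\lambda r^6$, has no $r^5$ term, and vanishes to fourth order at $r_0$. So, for some constant $C$,

$$
W^2-W_2^2=-\lambda(r-r_0)^4\,(r^2+4r_0r+C).
$$

At $r_+$ the left-hand side is non-positive, so the last factor is non-negative there. That factor increases with $r$, and is thus positive at $r_0$. Hence $W''''(r_0)<0$. Every critical point of $T$ is therefore a non-degenerate maximum, and there is exactly one.

If $\kappa\ge\kappa_*$, where

$$
\kappa_*=\max_r T(r,0)=\max_r\,(r^2A''+rA'-A),
$$

there are no stable orbits. If $\kappa<\kappa_*$, the set $T>\kappa$ at fixed $k$ is an interval $r_{\rm in}(k)<r<r_{\rm out}(k)$. It shrinks as $k$ grows, and closes at a single point $(r_*,k_*)$. This point is the unique solution of $T=\kappa$, $W'''=0$. Put $c_*=c(r_*,k_*)$.

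As $k\to0$ along either boundary arc, $2a\beta c\to rA'-A-\kappa=-r^2A''>0$. So $c$ decreases from $+\infty$ to $c_*$ along each arc. Both ends of every ray are unstable, since $T-\kappa=r^2A''<0$ at $\beta=0$.

If $\cos\alpha\le c_*$, the ray has at most one marginally stable point, and hence no stable orbit. If $\cos\alpha>c_*$, it meets each arc exactly once. At these two points it runs in the $r$-direction and $\partial_rT\neq0$, so $T-\kappa$ changes sign. The stable orbits are exactly those between the two points.

In both (i) and (ii), $r_{\rm in}$ increases with $k$, and $k$ increases with $\alpha$ along the arc. The innermost stable radius is thus strictly increasing in $\alpha$; compare the numerical study of the Kerr case in [20]. Likewise, the outermost stable radius in (ii) is strictly decreasing in $\alpha$.

### 4.2 Energy

Let $\Lambda=0$. If $0<E<1$, then $R<0$ at large $r$, and the orbit is bound. If $E\ge1$, then $P-W$ is strictly convex by (2.11), so $R>0$ at all larger radii and the particle can escape. The case $E=1$ is called marginally bound. By (3.9), only $\kappa<M$ remains to be discussed.

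Stable and marginally stable orbits have $2E\le W''<2$, and so are bound. By (3.7), $E\to\infty$ as $\beta\to1$. Each ray therefore contains an orbit with $E=1$ and $\beta>\beta_{\rm ms}$.

This orbit is unique. When $E=1$, (3.1) says that $r$ is the critical point of the strictly convex function $r^2-\kappa r-W$. Hence

$$
aX=N(k)\equiv\inf_{r>r_+}\Big(r^2-\kappa r-A\sqrt{r^2+k^2}\Big).
$$

As an infimum of concave functions of $k$, $N$ is concave. Moreover, $N(0)\ge r_+(M-\kappa)>0$ by (2.9). So $N(k)/k=a\cos\alpha$ is strictly decreasing in $k$. The direction $\alpha$ thus fixes $k$, which in turn fixes $r$. We denote the corresponding speed by $\beta_{\rm mb}(\alpha)$.

### 4.3 Angular momentum

We keep $\Lambda=0$ and put $p=B/A>1$. Then (3.1) becomes $2rE=\kappa+(r-M)p+r/p$ and

$$
2arp\,\Phi=\big[(r^2+a^2)(r-M)-2r\Delta\big]p^2-\kappa(r^2-a^2)\,p+r(r^2+a^2). \tag{4.4}
$$

For every $\kappa$, the boundary between prograde orbits ($\Phi>0$) and retrograde orbits ($\Phi<0$) is the zero set of this quadratic in $p$.

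Now let $\kappa\le M$. Then $p+1/p-2E=(Mp-\kappa)/r>0$. Together with (3.8), this gives

$$
1/p<E<p,\qquad (p-E)^2>E^2-1. \tag{4.5}
$$

Consider a turning point of the latitude with $s=\sin\theta>0$, and let $\beta>0$ and $\cos\alpha=\pm1$ describe the velocity there. By (3.2), $\Phi/s=aEs\pm\beta B$. For the lower sign, the condition $F=0$ reads

$$
\beta^2A-2a\beta s=(rA'-A)+zrA'-\kappa f/\gamma>0 ,
$$

so $\beta B>2aps>aEs$ and $\Phi<0$. An orbit is therefore prograde exactly when it moves eastwards in Carter's frame at its highest latitude. In particular,

$$
\Phi>0\quad\Longrightarrow\quad \Phi/s>aEs. \tag{4.6}
$$

### 4.4 Summary of properties and parameter space

All vortical spherical orbits are unstable. For $\Lambda=0$ they are also unbound, by Sec. 3.3. The orbits with $Q\ge0$ are classified in Table 2.

| Case | Orbits with fixed direction $\alpha$ |
|---|---|
| $\Lambda=0$, $\kappa<M$ | stable and bound for $\beta<\beta_{\rm ms}$; unstable and bound for $\beta_{\rm ms}<\beta<\beta_{\rm mb}$; unstable and unbound for $\beta>\beta_{\rm mb}$ |
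| $\Lambda=0$, $\kappa\ge M$ | all unstable and unbound |
| $\Lambda>0$, $\kappa<\kappa_*$, $\cos\alpha>c_*$ | stable on one open interval of radii, marginally stable at its two ends, otherwise unstable |
| $\Lambda>0$, otherwise | none stable |

*Table 2: Stability and binding of the spherical orbits with $Q\ge0$.*

## 5. Analytic solutions and the motion of the nodes

Let $\Lambda=0$, $Q>0$ and $\Phi\ne0$, and put $\delta=a^2(1-E^2)$. The polar equation becomes

$$
(du/d\sigma)^2=Q-(Q+\Phi^2+\delta)u^2+\delta u^4=(u_1^2-u^2)\,\Omega^2,\qquad \Omega^2=\ell^2+\delta(1-u^2).
$$

Here $u_1^2$ is the only root in $(0,1)$, $s=\sqrt{1-u_1^2}$ and $\ell=|\Phi|/s$. We take $\Omega>0$; its value at $u=0$ is $\Omega_0=\sqrt Q/u_1$.

The solution has the same form as in the Kerr case [4]. With squared elliptic modulus $\delta u_1^2/\Omega_0^2$, and with $\Pi$ the elliptic integral of the third kind,

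$$
\begin{gathered}
u=u_1\sin\chi,\qquad \chi=\operatorname{am}(\Omega_0\sigma),\qquad \phi=\frac{\Phi}{\Omega_0}\,\Pi(\chi,u_1^2)+a(p-E)\,\sigma,\\
t=\big[(r^2+a^2)p+aX\big]\sigma+a^2E\int_0^\sigma u^2\,d\sigma .
\end{gathered}\tag{5.1}
$$

Let $\Delta\phi$ be the change of $\phi$ over one oscillation in latitude, and let $\varepsilon$ be the sign of $\Phi$. Since $d\chi=\Omega\,d\sigma$ and $\oint s\,d\chi/(1-u^2)=2\pi$, the node is displaced by

$$
\Delta\phi-2\pi\varepsilon=\oint\Big[a(p-E)-\frac{\varepsilon s\,\delta}{\ell+\Omega}\Big]d\sigma. \tag{5.2}
$$

When $\kappa\le M$, the integrand is positive by (4.5) and (4.6):

(i) If $\varepsilon\delta\le0$, this follows from $p>E$.

(ii) If $\varepsilon=-1$ and $\delta<0$, then $\ell^2=\Omega_0^2-\delta>|\delta|$. The subtracted term is less than $\sqrt{|\delta|}=a\sqrt{E^2-1}<a(p-E)$.

(iii) If $\varepsilon=1$ and $\delta>0$, then $\Omega\ge\ell>aEs$. The subtracted term is less than $\tfrac a2(1/E-E)<a(p-E)$.

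Thus $\Delta\phi>2\pi\varepsilon$ for all $\kappa\le M$, and the nodes advance in the sense of the black hole's rotation. For the Kerr black hole, this bound was noted in [4] from sample orbits.

## 6. Example orbits

The radius becomes elementary for an extremal black hole with $\Lambda=0$ and $a^2+e^2=M^2$, where $A=r-M$. The identities (3.1)–(3.3), (3.5)–(3.7), (4.1) and (4.2) still hold. So does the exclusion of vortical orbits in Sec. 3.3, which needs only $A\le r-M$ and $rA'-A\ge M$.

For $\kappa<M$, all spherical orbits outside the horizon are therefore given by (3.6) with

$$
r=M+\frac{M-\kappa\sqrt{1-\beta^2}-2a\beta\cos\alpha}{\beta^2}, \tag{6.1}
$$

on the part of the half-disc where $r>M$. By (4.2), they are stable exactly when

$$
M(1-3\beta^2)+2a\beta^3\cos\alpha>\kappa\,(1-\beta^2)^{3/2}. \tag{6.2}
$$

The first three examples below have $a=M$ and $\kappa=0$, and serve as checks.

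(a) The values $\alpha=\pi$, $\beta=\frac12$ give the marginally stable retrograde circular orbit at $r=9M$.

(b) The values $\alpha=\pi/2$, $\beta^2=\frac13$ give a marginally stable orbit with $r=4M$, $Q=8M^2$ and $E=\Phi/M=\frac34\sqrt{3/2}$. This is orbit (b) of [4].

(c) On the edge $\beta\cos\alpha=\frac12$, we find $r=M$, $\Phi=2ME$ and $3M^2E^2=M^2+Q$. These are Wilkins' horizon-skimming orbits [2, 4].

(d) For a charged example, take $\kappa=-M$, $\alpha=\pi/2$ and $\beta=\frac35$. The orbit is stable, with $r=6M$, $E=\frac78$, $\Phi=\frac78a$ and $Q=\frac{81}4M^2$.

## 7. Conclusion

We have determined the spherical orbits of a particle of any charge outside any non-extremal Kerr–Newman black hole with $\Lambda\ge0$. The local velocity is a global parameter for them, and the radius is the unique zero of (3.3). Their ranges and properties are collected in Tables 1 and 2.

For $\Lambda=0$, the features known from the Kerr black hole persist for all $\kappa<M$, however strong the electric attraction. Stable and bound orbits disappear at $\kappa=M$, and vortical orbits appear beyond it.

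Some cases remain open. For $\Lambda>0$, vortical orbits are covered by our parameterisation and are all unstable, but we have not found the range of $\kappa$ in which they occur. We have not treated magnetic charge, or degenerate horizons other than in Sec. 6.

A negative cosmological constant would need a different parameter. Already for $a=e=0$, (3.5) then gives

$$
\beta^2=\frac{M/r+|\lambda|r^2}{1-2M/r+|\lambda|r^2}.
$$

This equals $1$ at $r=3M$, is smaller at larger radii, and returns to $1$ at infinity. The velocity thus no longer determines the radius.

## Appendix A. Proof of the inequality (3.4)

We first bound $U$. By (2.6),

$$
0\le U\le a^2-hw\le g_0^2(m^2-w)-3\lambda m^2w .
$$

In particular $w\le m^2$, so $z<\mu^2$. The quantity $g_0^2-g^2=\lambda r(r+2m)$ is at most $3\lambda r^2$, and also at most $\frac32gj$. The first of these bounds gives

$$
U\le g^2(m^2-w)+(g_0^2-g^2)\big[m^2(1-z)-w\big].
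$$

Define $x,y\ge0$ by

$$
x^2=\mu^2-z,\qquad y^2=\max\{0,\ \mu^2(1-z)-z\}.
$$

The second bound and $m<\mu r$ then give $U/r^2\le g^2x^2+\frac32gjy^2$. Since $y\le x$, and since $(\mu-z)^2-\mu^2(1-z)+z=z[(1-\mu)^2+z]\ge0$, we conclude that

$$
\sqrt U\le r\big(gx+\tfrac34jy\big),\qquad x\le\mu,\qquad y\le\mu-z. \tag{A.1}
$$

Insert (2.7), (A.1) and $A_0'>1$ into (3.3):

$$
\frac Hr\le g\Big[(1+\beta^2)(1-\mu)-1-z+2\beta x\Big]+j\Big[(1+z)(1-\mu)+\tfrac32y\Big].
$$

We have $2\beta x\le\mu+\beta^2x^2/\mu\le\mu+\beta^2(\mu-z)$. The first bracket is thus at most $\beta^2(1-z)-z\le\beta^2(1-2z)$. By (A.1), the second is at most $(1-z)\max\{1+z,\frac32\}$.

For $0\le z<1$,

$$
\psi\,(1-2z)\le1,\qquad \psi\,(1-z)(1+z)\le(1+z)^2,\qquad \tfrac32\,\psi\,(1-z)\le(1+z)^2 .
$$

These reduce, respectively, to

$$
1-3z+4z^2+2z^3\ge0,\qquad z\le1,\qquad 2-3z+3z^2+2z^3\ge0,
$$

and in both cubics the terms up to second order are already positive. Hence

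$$
\psi H/r\le\beta^2g+(1+z)^2j. \tag{A.2}
$$

On the other hand, (2.7) and $\mu>z$ give

$$
\begin{aligned}
H'&=(\beta^2+z)A'-(1+z)rA''\\
&>(\beta^2+z)\big[g-(1-\mu)j\big]+2(1+z)j\\
&\ge\beta^2g+(1+z)(1+\mu)j\;\ge\;\beta^2g+(1+z)^2j .
\end{aligned}
$$

Comparison with (A.2) proves (3.4).

## Appendix B. Instability of vortical spherical orbits

Suppose that a vortical spherical orbit has $R''\le0$. By (4.1) and (2.11), $2E\le W''<2g$. But $|E|\ge\sqrt h\ge g$ by (2.12). Therefore

$$
\eta\equiv-E/g\ge1.
$$

For $\Lambda=0$ this already contradicts (3.8). For $\Lambda>0$, put

$$
\zeta=r/B,\qquad \nu=k/B,\qquad Y=\frac{j}{g\zeta},
$$

so that $\zeta^2+\nu^2=1$. Evaluate $z$ and $y$ at any point of the orbit.

**An upper bound on $\eta$.** The polar equation and (A.1) give $aX+Ew\le k\sqrt U\le kr(g\mu+\frac34jy)$. By (2.7), $rA'-A\ge r[g\mu-(1-\mu)j]$. Substituting both into (3.7) yields

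$$
(1-z)\,\eta\le Y\big(1-\mu+\tfrac34\nu y\big)-\mu\,\frac{B-k}{r}-(1-\mu)\zeta .
$$

Since $(B-k)/r=r/(B+k)\ge\zeta/2$, it follows that

$$
\eta\le Y(1-D)-\big(1-\tfrac12\mu\big)\zeta,\qquad D\equiv\frac{\mu-z-\frac34\nu y}{1-z}>0. \tag{B.1}
$$

In particular $Y\ge1+\zeta/2$.

**A lower bound on $\eta$.** We have $W''=A''B+2\zeta A'+\nu^2A/B$. By (2.7) and $Y\ge1$,

$$
\frac{W''}{2g}<-A_0'\,(Y-\zeta)-\tfrac12(1-\mu)\,\zeta\,(Y^2-\nu^2)\le\zeta-Y .
$$

As $2E\le W''$, this gives $\eta>Y-\zeta$. Combining it with (B.1), we obtain

$$
YD<\tfrac12\mu\zeta. \tag{B.2}
$$

There are now two cases.

(i) $y=0$. From $z<\mu^2$ we get $D=(\mu-z)/(1-z)>\mu/(1+\mu)>\mu/2$. Since $Y\ge1\ge\zeta$, this contradicts (B.2).

(ii) $y>0$. Then $z<\mu^2/(1+\mu^2)$, so $(\mu-z)/(1-z)>\mu(1-\mu+\mu^2)\ge\frac34\mu$. With $y\le\mu-z$, this gives $D\ge\frac34\mu\,(1-\frac34\nu)$. The last factor is at least $\frac14$. By the Cauchy–Schwarz inequality, it is also at least $\frac{\sqrt7}4\zeta$. Hence

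$$
YD\ge\tfrac34\mu\big(1+\tfrac12\zeta\big)\big(1-\tfrac34\nu\big)\ge\tfrac34\Big(\tfrac{\sqrt7}{4}+\tfrac18\Big)\mu\zeta>\tfrac12\mu\zeta,
$$

which again contradicts (B.2).

Every vortical spherical orbit therefore has $R''>0$.
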